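\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Div}{div}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\BO}{B^{1/2}_{\Phi_2,\infty}}

\begin{document}

\title[Stochastic $p$-Stokes systems]{Optimal temporal regularity of stochastic $p$-Stokes systems and failure of strong solvability for $p<2$}
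\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the temporal regularity of the symmetric stochastic $p$-Stokes system for all $p\in(1,\infty)$.

First, weak solutions with finite initial energy belong to the exponential Nikolskii space $\BO L^2_x$, and the stochastic pressure belongs to $B^{-1/2}_{\Phi_2,\infty}W^{1,2}_x$. This needs neither a strong solution nor spatial regularity of the noise.

Second, for noise in $W^{1,p}_0$ the non-linear gradient $V(\varepsilon u)$ has $\min\{p,2\}/4$ temporal derivatives in a Nikolskii space, and this order is optimal. For $p<2$ we give a necessary and sufficient condition for the solution to be strong. It can fail for every $p<2$. For $p\le4/3$ it can fail even for smooth additive noise and zero initial velocity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $\OO\subset\R^n$, $n\ge2$, be a bounded Lipschitz domain and $I=(0,T)$. The slow motion of a randomly forced power-law fluid with velocity $u$ and pressure $\pi$ is governed by
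\begin{equation}\label{eq:system}
\begin{aligned}
\dd u+\big(-\Div S(\varepsilon u)+\nabla\pi\big)\dd t&=G(u)\dd W,\qquad \Div u=0&&\text{in }I\times\OO,\\
u|_{\partial\OO}&=0,\qquad u(0)=u_0.
\end{aligned}
\end{equation}
Here $\varepsilon u$ is the symmetric gradient, $W$ is a cylindrical Wiener process and, for $p\in(1,\infty)$ and $\kappa\ge0$,
\[
S(\xi)=(\kappa+\abs\xi)^{p-2}\xi,\qquad V(\xi)=(\kappa+\abs\xi)^{(p-2)/2}\xi .
\]
The tensor $V$ defines the distance in which discretization errors are usually measured. Projection onto solenoidal fields turns \eqref{eq:system} into a perturbed gradient flow of a convex energy $\JJ(v)\eqsim\norm{V(\varepsilon v)}_{L^2_x}^2$, whose derivative is $Av=-\Pi_{\Div}\Div S(\varepsilon v)$.

\subsection{Existence}
The theory of monotone equations provides a unique weak solution for all $p$, see \cite{LR15}. This solution is called strong if $Au\in L^2_\omega L^2_tL^2_x$. Building on Gess \cite{Ges12}, Wichmann \cite{Wic22} proved that it is strong if $p\ge2$ and the noise has one spatial derivative in $L^p$. He left the range $p\in(1,2)$ open.

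For related models, strong solutions were obtained from spatial regularity by Breit and Gmeineder \cite{BG19}. Gess and R\"ockner \cite{GR15} treated fast diffusion equations in which decay of the noise coefficient at zero compensates for the singularity of the drift.

\subsection{Regularity}
Let $\Phi_2(t)=e^{t^2}-1$. Brownian paths lie in $\BO$ but in no space $B^{1/2}_{q,r}$ with $r<\infty$, see \cite{HV08}. Ondrej\'at and Veraar \cite{OV20} extended the positive statement to stochastic integrals and convolutions, and thus to linear equations.

For \eqref{eq:system} the best results known to us are those of \cite{Wic22}, which followed work on the $p$-Laplace system \cite{Wic21}:
\begin{enumerate}
\item the stochastic pressure lies in $B^{-1/2-\epsilon}_{q,r}W^{1,2}_x$ for $\epsilon>0$ and $q,r\in(1,\infty)$;
\item strong solutions satisfy $u\in L^2_\omega\BO L^2_x$, under an additional logarithmic moment condition;
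\item if $p\ge2$, strong solutions satisfy $V(\varepsilon u)\in L^2_\omega B^{1/2}_{2,\infty}L^2_x$.
\end{enumerate}
Le and Wichmann \cite{LW23} bounded discretizations of weak solutions in the larger space $L^2_\omega B^{1/2}_{2,\infty}L^2_x$. Earlier, Breit and Hofmanov\'a \cite{BH16} had announced, with a sketch of proof, that $V(\varepsilon u)\in L^2_\omega W^{\alpha,2}_tL^2_x$ for all $\alpha<1/2$ and $p\ge2n/(n+2)$. This statement is treated as a conjecture in \cite{Wic21}.

\subsection{Main results}
We settle which of these statements hold in the whole range of $p$. Notation and assumptions are explained in Section~\ref{sec:setup}. The initial datum is always $\FF_0$-measurable and solenoidal, and $u$ is the weak solution.

\subsubsection{Velocity and stochastic pressure of weak solutions}
The noise never obstructs the optimal regularity of the velocity.

\begin{theorem}\label{thm:weak}
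Let $p\in(1,\infty)$, $q\in[1,\infty)$, $u_0\in L^q_\omega L^2_x$, and let Assumption~\ref{ass:lip} hold. Denote by $y$ the solution with the same initial datum and $G=0$. There is a random variable $\Xi$ with $\norm\Xi_{L^q_\omega}\lesssim1+\norm{u_0}_{L^q_\omega L^2_x}$ such that almost surely
\begin{equation}\label{eq:twosided}
\norm u_{\BO L^2_x}+\Xi\eqsim\norm y_{\BO L^2_x}+\Xi .
\end{equation}
In particular,
\begin{equation}\label{eq:velocity}
\norm u_{L^q_\omega\BO L^2_x}\lesssim1+\norm{u_0}_{L^q_\omega L^2_x}+\norm{\JJ(u_0)^{1/2}}_{L^q_\omega}.
\end{equation}
Moreover,
\begin{equation}\label{eq:pressure}
\norm{\pi_{\mathrm{sto}}}_{L^q_\omega B^{-1/2}_{\Phi_2,\infty}W^{1,2}_x}\lesssim1+\norm{u_0}_{L^q_\omega L^2_x}.
\end{equation}
\end{theorem}

This removes the strong solution and the additional moment from (2), and \eqref{eq:twosided} gives the exact condition on $u_0$. Estimate \eqref{eq:pressure} is the endpoint of (1). It is the easy part, since the primitive of $\pi_{\mathrm{sto}}$ was already placed in $\BO$ in \cite{Wic22}.

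\subsubsection{The non-linear gradient and strong solutions}
Let $\Gamma(v)$ be the pointwise size of the symmetric gradient of the projected noise coefficient, see \eqref{eq:Gamma}. In the weighted integrals below we use $0^0=1$ and $\infty\cdot0=0$.

\begin{theorem}\label{thm:V}
Let $p\in(1,\infty)$, let Assumptions~\ref{ass:lip} and~\ref{ass:grad} hold, and suppose that $\Lambda:=1+\E\big[\norm{u_0}_{L^2_x}^2+\JJ(u_0)\big]<\infty$. Let $s\in[\min\{p,2\},2]$ be such that
\begin{equation}\label{eq:Cs}
\int_\OO(\kappa+\abs{\varepsilon v})^{p-s}\,\Gamma(v)^s\dd x\lesssim1+\JJ(v)\qquad\text{for all }v\in W^{1,p}_0\cap L^2_{\Div}.
\end{equation}
This holds automatically for $s=\min\{p,2\}$. Then
\begin{equation}\label{eq:Vreg}
\E\norm{V(\varepsilon u)}^2_{B^{s/4}_{2,\infty}L^2_x}\lesssim\Lambda .
\end{equation}
If $s=2$, then $u$ is a strong solution and
\begin{equation}\label{eq:strong}
\E\Big[\sup_{t\in I}\JJ(u(t))+\int_I\norm{Au}_{L^2_x}^2\dd t\Big]\lesssim\Lambda .
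\end{equation}
\end{theorem}

For example, let $p<2$ and $\kappa>0$, and consider the noise $\sum_j(\lambda_ju+g_j)\dd\beta_j$ with $(\lambda_j)\in\ell^2$ and $(g_j)\in\ell^2(W^{1,2}_{0,\Div})$. Then \eqref{eq:Cs} holds with $s=2$, and the solution is strong.

Along the solution, the weighted quantity with $s=2$ gives an exact criterion.

\begin{theorem}\label{thm:char}
Let $p\in(1,2)$, let Assumptions~\ref{ass:lip} and~\ref{ass:grad} hold, and let $\Lambda<\infty$. Consider the statements
\begin{enumerate}
\item[(a)] $u$ is a strong solution on $(0,T)$;
\item[(b)] $\displaystyle\sup_{0<h<T}\frac1h\,\E\int_0^{T-h}\norm{V(\varepsilon u(t+h))-V(\varepsilon u(t))}_{L^2_x}^2\dd t<\infty$;
\item[(c)] $\displaystyle\E\int_0^T\!\!\int_\OO(\kappa+\abs{\varepsilon u})^{p-2}\,\Gamma(u)^2\dd x\dd t<\infty$.
\end{enumerate}
Then \textup{(b)} and \textup{(c)} are equivalent and imply \textup{(a)}. Conversely, \textup{(a)} implies \textup{(b)} and \textup{(c)} on every shorter interval $(0,T')$.
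\end{theorem}

\subsubsection{Optimality and non-existence of strong solutions}

\begin{theorem}\label{thm:counter}
Let $u_0=0$ and let the noise be additive, $G\dd W=\sum_jg_j\dd\beta_j$.
\begin{enumerate}
\item[(i)] Let $1<p\le s<2$ and $\kappa\ge0$, and let $\varrho$ be a positive function with $\varrho(h)=o(h^{s/4})$ as $h\to0$. In every $\OO$ there are $g_j\in C^\infty_{0,\Div}$ with $\sum_j(\norm{g_j}_{L^2_x}+\norm{g_j}_{W^{1,s}_x})<\infty$ and numbers $r_k\downarrow0$ such that, almost surely, for every open interval $J\subset I$,
\[
\varrho(r_k)^{-1}\norm{V(\varepsilon u(\cdot+r_k))-V(\varepsilon u)}_{L^2(J;L^2_x)}\to\infty .
\]
\item[(ii)] Let $1<p\le4/3$, $\kappa=0$, $n$ even and $\OO=\{1<\abs x<2\}$. Let $\mathbb J$ be multiplication by $\mathrm i$ on $\R^n=\mathbb C^{n/2}$, and take the two coefficients
\[
g_j(x)=\sin(j\pi\abs x)\,\mathbb Jx,\qquad j=1,2 .
\]
Then $V(\varepsilon u)\notin L^2_\omega B^{1/2}_{2,\infty}L^2_x$.
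\end{enumerate}
In both cases, almost surely there is no open interval $J\subset I$ with $Au\in L^2(J;L^2_x)$.
\end{theorem}

Both examples satisfy our assumptions and the noise assumptions of \cite{Wic22}. Hence neither the existence theorem for strong solutions in \cite{Wic22} nor the regularity in (3) extends to any $p<2$. The assertion of \cite{BH16} also fails for $p<2$.

Part (i) shows that \eqref{eq:Vreg} is optimal for $s=p$, and for all $s\in[p,2)$ if $\kappa>0$. Thus for $p<2$ and $\kappa>0$, the value $s=2$ is the exact threshold at which additive $W^{1,s}_0$-noise guarantees a strong solution. Part (ii) is a Couette flow with real-analytic data.

\begin{remark}
We do not know whether smooth additive noise produces strong solutions when $\kappa=0$ and $4/3<p<2$. Theorem~\ref{thm:char} reduces this question to the bound (c). We also have no analogue of (ii) in odd dimensions.
\end{remark}

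\subsection{Outline}
Section~\ref{sec:setup} collects the tools. In Section~\ref{sec:weak} we prove Theorem~\ref{thm:weak} by comparing $u$ with the deterministic flow on all dyadic time scales. Section~\ref{sec:V} derives Theorem~\ref{thm:V} from an identity obtained by freezing the noise coefficient. Sections~\ref{sec:char} and~\ref{sec:counter} contain the proofs of Theorems~\ref{thm:char} and~\ref{thm:counter}.

\section{Mathematical setup}\label{sec:setup}
We work on a stochastic basis $(\Omega,\FF,(\FF_t)_{t\ge0},\mathbb P)$ satisfying the usual conditions and write $\E_t=\E[\,\cdot\,|\FF_t]$. Implicit constants may depend on $p,\kappa,\OO,T$, on the exponents involved and on the constants in the assumptions. Throughout, $h_k:=2^{-k}T$ for $k\ge0$.

\subsection{Function spaces}
The norm of $L^q(\OO)$ is $\norm\cdot_q$. We write $\norm\cdot$ for $\norm\cdot_2$ and for Hilbert--Schmidt norms. Let $H=L^2_{\Div}$ be the closure in $L^2$ of the space $C^\infty_{0,\Div}$ of solenoidal test functions, and let $X=W^{1,p}_0\cap H$. By Korn's inequality $\norm v+\norm{\varepsilon v}_p$ is an equivalent norm on $X$. The space $C^\infty_{0,\Div}$ is dense in $X$, see \cite[Chapter~III]{Gal11}.

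Let $\tau_hf(t)=f(t+h)-f(t)$. For an interval $J$ and a function $f$ with values in a Hilbert space $E$ put
\[
\norm f_{\Phi,J}=\inf\Big\{\lambda>0:\int_J\Phi(\norm{f}_E/\lambda)\dd t\le1\Big\},
\]
and, for $\alpha\in(0,1)$,
\[
\norm f_{B^\alpha_{\Phi,\infty}E}=\norm f_{\Phi,I}+\sup_{0<h<T}h^{-\alpha}\norm{\tau_hf}_{\Phi,(0,T-h)} .
\]
The choice $\Phi(t)=t^q$ gives $B^\alpha_{q,\infty}E$. We use the embeddings (cf.\ \cite{Sim90})
\begin{equation}\label{eq:emb}
\BO\hookrightarrow B^{1/2}_{q,\infty}\ \ (q<\infty),\qquad B^{1/2}_{6,\infty}\hookrightarrow C^{0,1/3},\qquad B^\gamma_{2,\infty}\hookrightarrow L^4\ \ (\gamma>\tfrac14).
\end{equation}
For distributions on $\R$ we set
\[
\norm f_{B^{-1/2}_{\Phi_2,\infty}E}=\sup_{j\ge0}2^{-j/2}\norm{\phi_j*f}_{\Phi_2,\R},
\]
where $\phi_j$ are the Schwartz kernels of a dyadic Littlewood--Paley decomposition. Membership in $L^q_\omega$ of one of these spaces means that the norm belongs to $L^q(\Omega)$.

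\subsection{Helmholtz decomposition}
Let $\Pi_{\Div}$ be the orthogonal projection of $L^2$ onto $H$. Every $v\in L^2$ can be written as $v=\Pi_{\Div}v+\nabla\mathcal Gv$, where $\mathcal G$ is a bounded linear map from $L^2$ to the mean-free functions in $W^{1,2}$.

\subsection{Monotonicity and potentials}
For $a\ge0$ let $\varphi_a(t)=\int_0^t(\kappa+a+r)^{p-2}r\dd r$. Directly from the definition,
\begin{equation}\label{eq:phi}
\varphi_a(t)\eqsim(\kappa+a+t)^{p-2}t^2,\qquad\varphi_a(\lambda t)\le\max\{1,\lambda\}^{\max\{p,2\}}\varphi_a(t).
\end{equation}
For matrices $P,Q$ and $\mu=\kappa+\abs P+\abs Q$ one has \cite[Lemma~3]{DE08}
\begin{equation}\label{eq:hammer}
\begin{gathered}
(S(P)-S(Q)):(P-Q)\eqsim\abs{V(P)-V(Q)}^2\eqsim\mu^{p-2}\abs{P-Q}^2\eqsim\varphi_{\abs Q}(\abs{P-Q}),\\
\abs{S(P)-S(Q)}\eqsim\mu^{p-2}\abs{P-Q}.
\end{gathered}
\end{equation}
Since $\abs{P-Q}\le\mu$, it follows that
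\begin{equation}\label{eq:SV}
\abs{S(P)-S(Q)}\lesssim
\begin{cases}\abs{V(P)-V(Q)}^{2/p'}&\text{if }p\le2,\\ \mu^{(p-2)/2}\abs{V(P)-V(Q)}&\text{if }p\ge2.\end{cases}
\end{equation}
Define $\JJ(v)=\int_\OO\varphi_0(\abs{\varepsilon v})\dd x$ on $X$, and $\JJ=\infty$ on $H\setminus X$. Then $1+\JJ(v)\eqsim1+\norm{\varepsilon v}_p^p$. The derivative $A:X\to X^*$ of $\JJ$ is given by $\langle Av,w\rangle=\int_\OO S(\varepsilon v):\varepsilon w\dd x$. For $v,w\in X$ we have, see \cite{DK08,Wic22},
\begin{equation}\label{eq:bregman}
D(v,w):=\JJ(v)-\JJ(w)-\langle Aw,v-w\rangle\eqsim\norm{V(\varepsilon v)-V(\varepsilon w)}^2 .
\end{equation}
We put $\norm{Av}=\infty$ unless $v\in X$ and $Av\in H$.

\subsection{Structural assumptions on the stochastic data}
Let $W=\sum_j\mathrm e_j\beta_j$, where $(\mathrm e_j)$ is the standard basis of $U=\ell^2$ and the $\beta_j$ are independent $(\FF_t)$-Brownian motions. Set $B=\Pi_{\Div}G$ and $b_j(v)=B(v)\mathrm e_j$.

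\begin{assumption}\label{ass:lip}
The map $G:H\to L_2(U;L^2_x)$ is Lipschitz continuous.
\end{assumption}

\begin{assumption}\label{ass:grad}
For all $v\in X$ we have $b_j(v)\in X$ and
\begin{equation}\label{eq:Gamma}
\norm{\Gamma(v)}_p\lesssim1+\norm{\varepsilon v}_p,\qquad\text{where }\Gamma(v):=\Big(\sum_j\abs{\varepsilon b_j(v)}^2\Big)^{1/2}.
\end{equation}
\end{assumption}

In \cite{Wic22} the bound is imposed on $(\sum_j\norm{\varepsilon b_j(v)}_p^2)^{1/2}$, and the zero trace of $b_j(v)$ is used implicitly. The two bounds are equivalent for finitely many $b_j$. In general ours is weaker if $p\ge2$ and stronger if $p<2$. It is the condition under which $B(v)W$ is an $X$-valued Wiener process.

\subsection{Weak and strong solutions}
A weak solution is an adapted process with paths in $C([0,\infty);H)\cap L^p_{\mathrm{loc}}([0,\infty);X)$ such that
\begin{equation}\label{eq:weak}
u(t)+\int_0^tAu\dd r=u_0+\int_0^tB(u)\dd W\qquad\text{in }X^*.
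\end{equation}
Under Assumption~\ref{ass:lip} it exists and is unique. It\^o's formula for $\norm\cdot^2$ holds in the triple $X\subset H\subset X^*$, and for all $T$ and $q\in[1,\infty)$
\begin{equation}\label{eq:apriori}
\E\Big[\sup_{t\le T}\norm{u(t)}^q+\Big(\int_0^T\JJ(u)\dd t\Big)^{q/2}\Big]\lesssim1+\E\norm{u_0}^q ,
\end{equation}
see \cite{LR15,Wic22}. The solution is strong on $I$ if $\E\int_I\norm{Au}^2\dd t<\infty$.

As in \cite{Wic22}, the stochastic pressure is determined by $\nabla\pi_{\mathrm{sto}}=(1-\Pi_{\Div})G(u)\dot W$. Precisely, $\pi_{\mathrm{sto}}=\partial_t\mathcal K$, where $\mathcal K(t)=\int_0^{t\wedge T}\mathcal GG(u)\dd W$ for $t\ge0$ and $\mathcal K(t)=0$ for $t<0$.

\subsection{Stochastic integrals}
By \cite[Theorem~3.2]{OV20}, if $E$ is a separable Hilbert space and $\Psi$ is progressively measurable, then
\begin{equation}\label{eq:OV}
\Big\|\int_0^\cdot\Psi\dd W\Big\|_{L^q_\omega\BO E}\lesssim\norm\Psi_{L^{2q}_\omega L^\infty_tL_2(U;E)} .
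\end{equation}
The next lemma isolates a splitting used in the proof of that theorem.

\begin{lemma}\label{lem:mart}
Let $h>0$, and let $d$ and $\theta$ be jointly measurable real processes such that $d(t)$ is $\FF_{t+h}$-measurable. Assume that one of the following holds for a.e.\ $t$:
\begin{enumerate}
\item[(a)] $\E_td(t)=0$ and $\E_t[d(t)^2]\le\theta(t)^2$;
\item[(b)] $d(t)=\int_t^{t+h}(\psi_t,\dd W)_U$ and $\int_t^{t+h}\norm{\psi_t}_U^2\dd r\le\theta(t)^2$.
\end{enumerate}
Then $\E\sup_{t_1\le T}\big|\int_0^{t_1}d(t)\dd t\big|\lesssim\sqrt h\,\E\norm\theta_{L^2(I)}$.
\end{lemma}

\begin{proof}
We have $\int_0^{t_1}d\dd t=\int_0^h\sum_{i:\,r+ih<t_1}d(r+ih)\dd r$. For fixed $r$ the partial sums form a martingale. Its maximum has expectation $\lesssim\E(\sum_{i:\,r+ih<T}\theta(r+ih)^2)^{1/2}$. This is the inequality for the conditional square function \cite{BuG70} in case (a), and the Burkholder--Davis--Gundy (BDG) inequality in case (b). Now apply the Cauchy--Schwarz inequality in $r$.
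\end{proof}

\subsection{Gradient flow}
The energy $\JJ$ is convex and lower semicontinuous on $H$, and its subdifferential is the part of $A$ in $H$. Let $y(t)=\TT_tx$ solve \eqref{eq:weak} with $B=0$ and $y(0)=x\in H$. By \cite[Theorems~3.1 and~3.2]{Bre73}, $(\TT_t)$ is a semigroup of contractions. On $(0,\infty)$ the path $y$ is locally Lipschitz, $\norm{Ay(t)}$ is finite and non-increasing, and $\frac{\mathrm d}{\mathrm dt}\JJ(y)=-\norm{Ay}^2$ almost everywhere. Also $\TT_t0=0$.

The following estimates are classical, cf.\ \cite{Bre73} and \cite[Theorem~4.3.2]{AGS08}. We need the factor $1$ in front of $\norm{Aw}$, so we recall the proof.

\begin{lemma}\label{lem:brezis}
For $x,w\in H$ and $h>0$,
\begin{gather}
\norm{A\TT_hx}\le\norm{Aw}+h^{-1}\norm{x-w},\label{eq:B1}\\
h\norm{A\TT_hx}\le\norm{x-\TT_hx}\le\sqrt{2h\JJ(x)}.\label{eq:B2}
\end{gather}
\end{lemma}

\begin{proof}
We may assume $w\in X$. By convexity $\frac12\frac{\mathrm d}{\mathrm dt}\norm{y-w}^2\le\JJ(w)-\JJ(y)$. Moreover $\JJ(y(t))\ge\JJ(y(h))+(h-t)\norm{Ay(h)}^2$ for $t\le h$. Integration gives
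\[
\norm{y(h)-w}^2+2h\big(\JJ(y(h))-\JJ(w)\big)+h^2\norm{Ay(h)}^2\le\norm{x-w}^2 .
\]
The choices $w=y(h)$ and $w=x$ yield \eqref{eq:B2}. Since $\JJ(y(h))-\JJ(w)\ge-\norm{Aw}\norm{y(h)-w}$, the first two terms sum to at least $-h^2\norm{Aw}^2$. This gives \eqref{eq:B1}.
\end{proof}

\section{Temporal regularity of weak solutions}\label{sec:weak}

\subsection{A deterministic criterion}
For $z\in C([0,2T];H)$ and $r\le t$, define the defect $\xi_z(r,t)=\norm{z(t)-\TT_{t-r}z(r)}$. Put
\[
\delta(z)=\sup_{k\ge0}h_k^{-1/2}\norm{\xi_z(\cdot,\cdot+h_k)}_{\Phi_2,I},\qquad
\iota(z)=\sup_{k\ge2}h_k^{-1/2}\norm{\tau_{h_k}z}_{\Phi_2,(0,2h_k)} .
\]
The first quantity measures how far $z$ is from solving the deterministic equation. The second involves only an initial layer.

\begin{proposition}\label{prop:det}
We have $\iota(z)\le\norm z_{\BO H}\lesssim\iota(z)+\delta(z)+\sup_{[0,2T]}\norm z$.
\end{proposition}

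\begin{proof}
The first inequality is clear. Let $f_k(t)=\norm{A\TT_{h_k}z(t)}$ and $k\ge2$. For $t\ge h_{k-1}=2h_k$ we apply \eqref{eq:B1} with $x=z(t)$ and $w=\TT_{h_{k-1}}z(t-h_{k-1})$:
\[
f_k(t)\le f_{k-1}(t-h_{k-1})+h_k^{-1}\xi_z(t-h_{k-1},t).
\]
For $t<2h_k$ we use instead that, by \eqref{eq:B2},
\[
h_kf_k(t)\le\norm{\tau_{h_k}z(t)}+\xi_z(t,t+h_k).
\]
Hence the numbers $a_k=h_k^{1/2}\norm{f_k}_{\Phi_2,I}$ satisfy
\[
a_k\le2^{-1/2}a_{k-1}+(1+\sqrt2)\,\delta(z)+\iota(z).
\]
Estimate \eqref{eq:B1} with $w=0$ gives $a_1\lesssim\sup\norm z$. Thus $\sup_{k\ge1}a_k\lesssim C_z$, where $C_z:=\iota(z)+\delta(z)+\sup\norm z$.

Let $h=h_k$ with $k\ge2$, and let $t\ge h$. We compare $z(t+h)$ and $z(t)$ with the flow started from $z(t-h)$. The speed of this flow after time $h$ is at most $f_k(t-h)$, so
\[
\norm{\tau_hz(t)}\le\xi_z(t-h,t+h)+\xi_z(t-h,t)+hf_k(t-h).
\]
The range $t<h$ is controlled by $\iota(z)$. We obtain $\norm{\tau_{h_k}z}_{\Phi_2,I}\lesssim C_zh_k^{1/2}$, and this bound is trivial for $k\le1$. A general $h<T$ is a sum of distinct $h_k\le h$. The continuity of $z$ and the triangle inequality therefore give $\norm{\tau_hz}_{\Phi_2,(0,T-h)}\lesssim C_z\sum_{h_k\le h}h_k^{1/2}\lesssim C_zh^{1/2}$.
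\end{proof}

\subsection{The defect of a weak solution}

\begin{lemma}\label{lem:defect}
Let $\Delta(z)=\delta(z)+\norm{t\mapsto t^{-1/2}\xi_z(0,t)}_{\Phi_2,I}$. Under Assumption~\ref{ass:lip},
\[
\norm{\Delta(u)}_{L^q_\omega}\lesssim1+\norm{u_0}_{L^q_\omega H}\qquad\text{for all }q\in[1,\infty).
\]
\end{lemma}

\begin{proof}
By conditioning on the events $\{2^i\le1+\norm{u_0}<2^{i+1}\}\in\FF_0$, it suffices to show $\norm{\Delta(u)}_{L^q_\omega}\lesssim K_0$ when $1+\norm{u_0}\le K_0$ for a constant $K_0$.

\emph{Step 1.} Let $z$ solve $\mathrm dz+Az\dd t=\tilde B\dd W$ with $z(0)=u_0$, where $\tilde B$ is progressively measurable and $\norm{\tilde B}\le K$. Fix $r$ and put $Z(t)=\xi_z(r,t)^2$. By It\^o's formula and the monotonicity of $A$, the drift of $Z$ is at most $K^2$, and its quadratic variation grows at rate at most $4K^2Z$. The drift of $Z^m$ is therefore at most $m(2m-1)K^2Z^{m-1}$. Localization and induction give
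\[
\E_rZ(t)^m\le(2m-1)!!\,\big(K^2(t-r)\big)^m,\qquad m\in\mathbb N .
\]
The right-hand side consists of Gaussian moments. Hence
\[
\eta(r,t):=\exp\Big(\frac{\xi_z(r,t)^2}{8K^2(t-r)}\Big)\qquad\text{satisfies}\qquad\E_r[\eta(r,t)^2]\le\sqrt2 .
\]
Apply Lemma~\ref{lem:mart}(a) to $d(t)=\eta(t,t+h_k)-\E_t\eta(t,t+h_k)$ and sum over $k$. This shows that
\[
N:=\sup_k\int_I\eta(t,t+h_k)\dd t+\int_I\eta(0,t)\dd t
\]
has expectation $\lesssim1$. By Jensen's inequality, $\int_Ie^{f^2}\dd t\le N$ implies $\norm f_{\Phi_2,I}\lesssim\sqrt{\ln(e+N)}$. Thus $\Delta(z)\lesssim K\sqrt{\ln(e+N)}$ and $\norm{\Delta(z)}_{L^{2q}_\omega}\lesssim K$.

\emph{Step 2.} Let $z_i$ be the process of Step~1 with $\tilde B=B(u)$ until $\norm{B(u)}$ first exceeds $2^iK_0$, and $\tilde B=0$ afterwards. Let $i^*$ be the least $i\ge0$ with $\sup_{[0,2T]}\norm{B(u)}\le2^iK_0$. By uniqueness, $u=z_i$ on $[0,2T]$ on the event $\{i^*=i\}$. Estimate \eqref{eq:apriori} with exponent $2q+2$ gives $\mathbb P(i^*=i)\lesssim2^{-i(2q+2)}$. Therefore
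\[
\E\Delta(u)^q\le\sum_i\big(\E\Delta(z_i)^{2q}\big)^{1/2}\,\mathbb P(i^*=i)^{1/2}\lesssim K_0^q\sum_i2^{-i}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:weak}}
Set $\Xi=\Delta(u)+\sup_{[0,2T]}\norm u$. Its moments are bounded by Lemma~\ref{lem:defect} and \eqref{eq:apriori}. For $y=\TT_\cdot u_0$ we have $\delta(y)=0$ and $\norm{y(t)}\le\norm{u_0}$. Since
\[
\norm{\tau_hu(t)-\tau_hy(t)}\le\xi_u(0,t)+\xi_u(0,t+h),
\]
we also have $\iota(u)\le\iota(y)+2\sqrt3\,\Delta(u)$, and the same with $\iota(u)$ and $\iota(y)$ exchanged. Proposition~\ref{prop:det}, applied to $u$ and to $y$, proves \eqref{eq:twosided}. Contractivity and \eqref{eq:B2} give $\norm{\tau_hy(t)}\le\sqrt{2h\JJ(u_0)}$, and \eqref{eq:velocity} follows.

Let $Z$ be the norm of $\mathcal K$ in $\BO((-T,2T);W^{1,2}_x)$. We condition as in Lemma~\ref{lem:defect} and apply \eqref{eq:OV} and \eqref{eq:apriori} to get $\norm Z_{L^q_\omega}\lesssim1+\norm{u_0}_{L^q_\omega H}$. For $0<r\le T$ the function $\tau_r\mathcal K$ is supported in $[-T,T]$. With the triangle inequality this gives $\norm{\tau_r\mathcal K}_{\Phi_2,\R}\lesssim Z(\abs r^{1/2}+\abs r)$ for all $r\in\R$. Because $\phi_j'$ has mean zero, $\phi_j*\pi_{\mathrm{sto}}=\int\phi_j'(r)\,\tau_{-r}\mathcal K\dd r$. Hence
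\[
\norm{\phi_j*\pi_{\mathrm{sto}}}_{\Phi_2,\R}\lesssim Z\int_\R\abs{\phi_j'(r)}(\abs r^{1/2}+\abs r)\dd r\lesssim2^{j/2}Z ,
\]
which proves \eqref{eq:pressure}.\qed

\begin{remark}
Neither the order nor the fine index can be improved. Consider the noise $g\dd\beta_1$. For $v\in X$, the process $(u,v)$ differs from $(g,v)\beta_1$ by a function in $W^{1,1}(I)$, and $\pi_{\mathrm{sto}}=\dot\beta_1\,\mathcal Gg$ on $I$. Almost surely $\beta_1\notin B^{1/2}_{1,r}$ for $r<\infty$, see \cite{HV08}.
\end{remark}

\section{The non-linear gradient and existence of strong solutions}\label{sec:V}
In this section Assumptions~\ref{ass:lip} and~\ref{ass:grad} hold and $\Lambda<\infty$. We abbreviate $\VV(t)=V(\varepsilon u(t))$, $B(t)=B(u(t))$ and $b_j(t)=b_j(u(t))$. By Theorem~\ref{thm:weak} on $(0,2T)$ and \eqref{eq:emb}, there is a random variable $Y$ with $\E Y^2\lesssim\Lambda$ such that, for $t,r\in[0,T]$,
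\begin{equation}\label{eq:Y}
\norm{\tau_ru(t)}+\norm{\tau_rB(t)}\le Yr^{1/3},\qquad\int_I\norm{\tau_rB}^2\dd t\le Y^2r .
\end{equation}

\subsection{Freezing the noise coefficient}
Let $h\in(0,T]$. Let $t$ be such that $\E\JJ(u(t))<\infty$, which holds for $t=0$ and for a.e.\ $t$. For $r\ge0$ define
\[
M_t(r)=B(t)\big(W(t+r)-W(t)\big),\quad w_t(r)=u(t)+M_t(r),\quad e_t(r)=u(t+r)-w_t(r).
\]
Given $\FF_t$, the matrix $\varepsilon M_t(r)(x)$ is a centred Gaussian with second moment $r\,\Gamma(u(t))(x)^2$. Hence the series defining $M_t(r)$ converges in $L^p(\Omega;X)$. By \eqref{eq:bregman}, \eqref{eq:hammer}, \eqref{eq:phi} and Minkowski's inequality in $x$, for $r\le h$,
\begin{equation}\label{eq:R}
\big(\E_t[D(w_t(r),u(t))^2]\big)^{1/2}\lesssim R_h(t):=\int_\OO\varphi_{\abs{\varepsilon u(t)}}\big(\sqrt h\,\Gamma(u(t))\big)\dd x .
\end{equation}
The process $e_t$ starts at $0$ and satisfies $\mathrm de_t(r)=-Au(t+r)\dd r+\tau_rB(t)\dd W(t+r)$. It\^o's formula and the definition of $D$ give the identity
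\begin{multline}\label{eq:identity}
\tfrac12\norm{e_t(h)}^2+\int_0^h\Big(D\big(w_t(r),u(t+r)\big)+\JJ(u(t+r))-\JJ(w_t(r))\Big)\dd r\\
=\tfrac12\int_0^h\norm{\tau_rB(t)}^2\dd r+d_3(t).
\end{multline}
Here and below
\begin{gather*}
d_1(t)=\int_0^hD(w_t(r),u(t))\dd r,\qquad d_2(t)=\int_0^h\langle Au(t),M_t(r)\rangle\dd r,\\
d_3(t)=\int_0^h\big(e_t(r),\tau_rB(t)\dd W(t+r)\big).
\end{gather*}

\begin{lemma}\label{lem:initial}
The random variable $Z_0=\sup_{0<h\le T}h^{-1}\int_0^h\JJ(u)\dd t$ satisfies $\E Z_0\lesssim\Lambda$.
\end{lemma}

\begin{proof}
Take $t=0$ in \eqref{eq:identity}. By \eqref{eq:Y} we have $\E\norm{e_0(r)}^2\lesssim\Lambda r^{2/3}$. With \eqref{eq:Y} and the BDG inequality, the right-hand side of \eqref{eq:identity} thus has $L^1_\omega$-norm $\lesssim\Lambda h^{7/6}$. After division by $h=h_k$ this is summable in $k$. Doob's inequality for $\norm{\varepsilon M_0(\cdot)}_p$ gives $\E\sup_{r\le T}\JJ(w_0(r))\lesssim\Lambda$. This proves the bound along $(h_k)$, and general $h$ follow because $\JJ\ge0$.
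\end{proof}

For $t_1\le T$ consider the non-negative quantity
\[
L_h(t_1)=\int_0^{t_1}\norm{e_t(h)}^2\dd t+\int_0^h\!\!\int_0^{t_1}\norm{\tau_r\VV}^2\dd t\dd r+\int_0^h\!\!\int_{t_1}^{t_1+r}\JJ(u)\dd t\dd r .
\]

\begin{proposition}\label{prop:key}
There are $c,C>0$ such that, for $h\in(0,T]$ and almost surely for all $t_1\le T$,
\begin{equation}\label{eq:pathwise}
c\,L_h(t_1)\le h^2(Z_0+Y^2)+\int_0^{t_1}(Cd_1+d_2+d_3)\dd t .
\end{equation}
Moreover,
\begin{align}
\E L_h(T)&\lesssim\Lambda h^2+h\,\E\int_IR_h\dd t,\label{eq:mean}\\
\int_0^{T-h}\norm{\tau_h\VV}^2\dd t&\le4h^{-1}L_{h'}(T)\qquad\text{for }h\le h'\le T,\label{eq:LV}\\
\E\int_I\norm{Au}^2\dd t&\lesssim\Lambda+\liminf_{h\to0}h^{-2}\,\E L_h(T).\label{eq:LA}
\end{align}
\end{proposition}

\begin{proof}
In \eqref{eq:identity} we insert
\[
\JJ(w_t(r))=\JJ(u(t))+\langle Au(t),M_t(r)\rangle+D(w_t(r),u(t)).
\]
By \eqref{eq:bregman} we also have $\norm{\tau_r\VV(t)}^2\lesssim D(w_t(r),u(t+r))+D(w_t(r),u(t))$. Now integrate over $t\in(0,t_1)$. The energy terms telescope:
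\[
\int_0^{t_1}\tau_r\JJ(u)\dd t=\int_{t_1}^{t_1+r}\JJ(u)\dd t-\int_0^r\JJ(u)\dd t .
\]
Together with \eqref{eq:Y} this proves \eqref{eq:pathwise}. The terms $d_2$ and $d_3$ are integrable and centred, so \eqref{eq:mean} follows from \eqref{eq:R} and Lemma~\ref{lem:initial}. For \eqref{eq:LV}, square the identity $\tau_h\VV(t)=\tau_r\VV(t)+\tau_{h-r}\VV(t+r)$ and average over $r\in(0,h)$.

Finally,
\[
\int_t^{t+h}Au\dd r=-e_t(h)+\int_0^h\tau_rB(t)\dd W(t+r).
\]
By \eqref{eq:Y} the last term has squared $L^2(\Omega\times I;H)$-norm $\lesssim\Lambda h^2$. The averages $h^{-1}\int_t^{t+h}Au\dd r$ converge to $Au$ in $L^{p'}(\Omega\times I;X^*)$. Weak compactness in $L^2(\Omega\times I;H)$ gives \eqref{eq:LA}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:V}}
Condition \eqref{eq:Cs} with $s=\min\{p,2\}$ follows from \eqref{eq:Gamma} and H\"older's inequality. By \eqref{eq:phi} we have $\varphi_a(t)\lesssim(\kappa+a)^{p-s}t^s$ if $p\le s\le2$, and $\varphi_a(t)\lesssim(\kappa+a)^{p-2}t^2+t^p$ if $p\ge2$. In both cases
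\begin{equation}\label{eq:Rs}
R_h(t)\lesssim h^{s/2}\big(1+\JJ(u(t))\big),\qquad\text{and hence}\qquad\E L_h(T)\lesssim\Lambda h^{1+s/2}.
\end{equation}
By \eqref{eq:LV}, estimate \eqref{eq:Vreg} will follow from
\begin{equation}\label{eq:goal}
\E\sup_kh_k^{-1-s/2}L_{h_k}(T)\lesssim\Lambda .
\end{equation}

\emph{Step 1: integrability of the energy.} Choose $\gamma\in(1/4,s/4)$. Bounding a supremum over $k$ by a sum, we get $\E\norm\VV_{B^\gamma_{2,\infty}L^2_x}^2\lesssim\Lambda$ from \eqref{eq:LV} and \eqref{eq:Rs}. By \eqref{eq:emb},
\begin{equation}\label{eq:JL2}
\E\norm{1+\JJ(u)}_{L^2(I)}\lesssim\Lambda .
\end{equation}

\emph{Step 2: the terms $d_i$.} By \eqref{eq:R} and \eqref{eq:Rs}, $(\E_t[d_1(t)^2])^{1/2}\lesssim h^{1+s/2}(1+\JJ(u(t)))$. Lemma~\ref{lem:mart}(a) and \eqref{eq:JL2} give
\[
\int_I\E_td_1(t)\dd t\lesssim h^{1+s/2}\int_I\big(1+\JJ(u)\big)\dd t,\qquad\E\Big|\int_I\big(d_1-\E_td_1\big)\dd t\Big|\lesssim\Lambda h^{3/2+s/2}.
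\]
Lemma~\ref{lem:mart}(b), \eqref{eq:Y} and \eqref{eq:Rs} give
\[
\E\sup_{t_1\le T}\Big|\int_0^{t_1}d_3\dd t\Big|\lesssim h^{5/6}\,\E\Big[Y\Big(\int_0^h\!\!\int_I\norm{e_t(r)}^2\dd t\dd r\Big)^{1/2}\Big]\lesssim\Lambda h^{11/6+s/4}\lesssim\Lambda h^{4/3+s/2}.
\]
Let $F(t)=(\langle Au(t),b_j(t)\rangle)_j\in U$. Then
\[
\norm{F}_U\le\norm{S(\varepsilon u)}_{p'}\norm{\Gamma(u)}_p\lesssim1+\JJ(u),\qquad d_2(t)=\int_t^{t+h}(t+h-r)\big(F(t),\dd W(r)\big)_U .
\]
So Lemma~\ref{lem:mart}(b) and \eqref{eq:JL2} yield $\E\sup_{t_1\le T}\abs{\int_0^{t_1}d_2\dd t}\lesssim\Lambda h^2$.

If $s<2$, the three fluctuation bounds are summable over $h=h_k$ after division by $h^{1+s/2}$. Then \eqref{eq:pathwise} proves \eqref{eq:goal}. From now on let $s=2$. Only the bound for $d_2$ fails to be summable.

\emph{Step 3: strong solution.} Estimates \eqref{eq:LA} and \eqref{eq:Rs} give $\E\int_I\norm{Au}^2\dd t\lesssim\Lambda$. By \eqref{eq:pathwise} and Step~2, $\E\sup_{t_1}L_h(t_1)\lesssim\Lambda h^2$. Since $u$ is continuous in $H$ and $\JJ$ is lower semicontinuous,
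\[
\JJ(u(t_1))\le\liminf_k2h_k^{-2}L_{h_k}(t_1)\qquad\text{for every }t_1\le T.
\]
Fatou's lemma shows that $\mathcal M:=1+\sup_{t\le T}\JJ(u(t))$ satisfies $\E\mathcal M\lesssim\Lambda$. This proves \eqref{eq:strong}.

\emph{Step 4: the term $d_2$ for $s=2$.} We split
\[
\tau_rF_j(t)=\langle Au(t+r)-Au(t),b_j(t)\rangle+\big(Au(t+r),\tau_rb_j(t)\big).
\]
Let $\vartheta=\min\{1,2/p'\}$. By \eqref{eq:SV}, H\"older's inequality and \eqref{eq:Y}, for a.e.\ $t<T-r$,
\[
\norm{\tau_rF(t)}_U\lesssim\norm{\tau_r\VV(t)}^\vartheta\mathcal M^{1-\vartheta/2}+\norm{Au(t+r)}\,Yr^{1/3}.
\]
Extend $F$ by zero outside $I$, and recall that $\norm F_U\lesssim\mathcal M$. Then \eqref{eq:LV}, \eqref{eq:Rs} and Step~3 give
\[
\E\norm{\tau_rF}_{L^2(\R;U)}\lesssim\Lambda r^\epsilon,\qquad\epsilon=\min\{\vartheta/2,1/3\}.
\]
By the stochastic Fubini theorem, $h^{-2}\int_Id_2\dd t=\int(\chi_h*F,\dd W)_U$, where the kernel $\chi_h(r)=h^{-2}(h-r)1_{(0,h)}(r)$ has mass $1/2$. The BDG inequality yields
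\[
\E\Big|h^{-2}\int_Id_2\dd t-\frac12\int_I(F,\dd W)_U\Big|\lesssim\Lambda h^\epsilon,\qquad\E\Big|\int_I(F,\dd W)_U\Big|\lesssim\Lambda .
\]
The first bound is summable over $h=h_k$. So \eqref{eq:goal} also holds for $s=2$.\qed

\section{Characterization of strong solutions}\label{sec:char}
We keep the assumptions and notation of Section~\ref{sec:V}, let $p<2$, and put
\[
\Theta(t)=\int_\OO(\kappa+\abs{\varepsilon u(t)})^{p-2}\,\Gamma(u(t))^2\dd x\in[0,\infty].
\]
The next two lemmas include pathwise statements, which we need in Section~\ref{sec:counter}.

\subsection{Strong solutions have Nikolskii regularity}

\begin{lemma}\label{lem:upper}
\begin{enumerate}
\item[(i)] If $u$ is strong on $I$ and $T'<T$, then $\E\int_0^{T'}\norm{\tau_h\VV}^2\dd t=O(h)$ as $h\to0$.
\item[(ii)] Let $r_k\downarrow0$ be deterministic. Almost surely, every open interval $J\subset I$ with $\int_J\norm{Au}^2\dd t<\infty$ contains an open interval $J'$ with
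\[
\liminf_kr_k^{-1}\int_{J'}\norm{\tau_{r_k}\VV}^2\dd t<\infty .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $0\le t_0<t_1\le T$. Let $\chi:[0,\infty)\to[0,1]$ be Lipschitz with compact support in $[t_0,t_1)$, and let $h$ be small. On the event $\{\int_{t_0}^{t_1}\norm{Au}^2\dd t<\infty\}$ we have, for a.e.\ $t\in\operatorname{supp}\chi$,
\[
D(u(t+h),u(t))=\tau_h\JJ(u)(t)+\Big(Au(t),\int_t^{t+h}Au\dd r\Big)-\Big(Au(t),\int_t^{t+h}B\dd W\Big).
\]
Multiply by $\chi$, integrate, and move the difference from $\JJ(u)$ to $\chi$. By \eqref{eq:bregman},
\[
\frac1h\int\chi\norm{\tau_h\VV}^2\dd t\lesssim\operatorname{Lip}(\chi)\int_I\JJ(u)\dd t+\int_{t_0}^{t_1}\norm{Au}^2\dd t+\abs{N_h(Au)},
\]
where $N_h(a)=h^{-1}\int\chi(t)\big(a(t),\int_t^{t+h}B\dd W\big)\dd t$. For progressively measurable $a$, Lemma~\ref{lem:mart}(b) gives
\[
\E\abs{N_h(a)}\lesssim\Lambda^{1/2}\Big(\E\int_{t_0}^{t_1}\norm a^2\dd t\Big)^{1/2}.
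\]
This proves (i), with $t_0=0$, $t_1=T$ and $\chi=1$ on $[0,T']$.

For (ii), let $a_K(t)=Au(t)$ if $Au(t)\in H$ and $\int_{t_0}^t\norm{Au}^2\dd r\le K$, and $a_K(t)=0$ otherwise. By Fatou's lemma, $\liminf_k\abs{N_{r_k}(a_K)}<\infty$ almost surely. On the event above, $a_K=Au$ a.e.\ in $(t_0,t_1)$ for large $K$. It remains to take all $K\in\mathbb N$, all rational $t_0,t_1$, and for each pair a function $\chi$ that equals $1$ on the middle third of $(t_0,t_1)$.
\end{proof}

\subsection{Nikolskii regularity controls the weighted noise}
We recover $\varepsilon b_j$ as the covariation of $\varepsilon u$ with $\beta_j$, computed by regularization as in \cite{RV95}.

\begin{lemma}\label{lem:lower}
Almost surely, for every open interval $J\subset I$,
\[
\int_J\Theta\dd t\lesssim\liminf_kh_k^{-1}\int_J\norm{\tau_{h_k}\VV}^2\dd t .
\]
\end{lemma}

\begin{proof}
Let $\zeta^j_k=h_k^{-1/2}\tau_{h_k}\beta_j$. We claim that almost surely, for all $i,j$ and all $q<\infty$,
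\begin{equation}\label{eq:weakconv}
\zeta^i_k\zeta^j_k\rightharpoonup\delta_{ij}\ \text{ in }L^q(I),\qquad h_k^{-1/2}\zeta^j_k\,\tau_{h_k}u\rightharpoonup b_j\ \text{ in }L^2(I;H).
\end{equation}
Both sequences are almost surely bounded, by \eqref{eq:OV}, Theorem~\ref{thm:weak} and \eqref{eq:emb}. So it suffices to test with $1_{(0,t_1)}$ and with $1_{(0,t_1)}v$, respectively, for $v$ in a countable dense subset of $X$. The first limit then follows from Lemma~\ref{lem:mart}(a) and $\sum_k\sqrt{h_k}<\infty$. For the second, write
\[
(\tau_hu(t),v)=-\int_t^{t+h}\langle Au,v\rangle\dd r+\int_0^h\big(v,\tau_rB(t)\dd W(t+r)\big)+\sum_i(b_i(t),v)\,\tau_h\beta_i(t).
\]
The first term is almost surely $O(h)$ in $L^{p'}(I)$, and the second is $O(h)$ in $L^2(\Omega\times I)$ by \eqref{eq:Y}. Along $(h_k)$ they therefore do not contribute to the limit. For the third, apply Lemma~\ref{lem:mart}(a) to $d=\sum_i(b_i,v)\zeta^i_k\zeta^j_k-(b_j,v)$. This proves \eqref{eq:weakconv}.

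Fix a path for which \eqref{eq:weakconv} holds. Let $\ell$ be the lower limit in the statement, and assume $\ell<\infty$. Let $\Psi_1,\dots,\Psi_N\in C^\infty_0(J\times\OO)$ take values in the symmetric matrices, and put $\mu_k=\kappa+\abs{\varepsilon u}+\abs{\varepsilon u(\cdot+h_k)}$. Integration by parts, \eqref{eq:weakconv} and \eqref{eq:hammer} give
\begin{align*}
\sum_{j}\int_J\!\int_\OO\varepsilon b_j:\Psi_j&=\lim_kh_k^{-1/2}\int_J\!\int_\OO\tau_{h_k}\varepsilon u:\sum_j\zeta^j_k\Psi_j\\
&\lesssim\ell^{1/2}\limsup_k\Big(\int_J\!\int_\OO\mu_k^{2-p}\Big|\sum_j\zeta^j_k\Psi_j\Big|^2\Big)^{1/2}.
\end{align*}
Now $\mu_k^{2-p}\to(\kappa+2\abs{\varepsilon u})^{2-p}$ strongly in $L^{p/(2-p)}(J\times\OO)$, and $p/(2-p)>1$. The first limit in \eqref{eq:weakconv} thus yields
\[
\sum_j\int_J\!\int_\OO\varepsilon b_j:\Psi_j\lesssim\ell^{1/2}\Big(\int_J\!\int_\OO(\kappa+\abs{\varepsilon u})^{2-p}\sum_j\abs{\Psi_j}^2\Big)^{1/2},
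\]
with a constant that depends only on $p$. By dominated convergence this extends to bounded measurable $\Psi_j$. The choice $\Psi_j=(\epsilon+\kappa+\abs{\varepsilon u})^{p-2}\,\varepsilon b_j\,1_{\{\Gamma(u)\le1/\epsilon\}}$ gives
\[
\int_J\!\int_\OO(\epsilon+\kappa+\abs{\varepsilon u})^{p-2}\sum_{j\le N}\abs{\varepsilon b_j}^2\,1_{\{\Gamma(u)\le1/\epsilon\}}\lesssim\ell .
\]
Let $\epsilon\to0$ and $N\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:char}}
Since $p<2$, we have $R_h\le h\Theta$. Hence (c) and \eqref{eq:mean} give $\E L_h(T)=O(h^2)$, and (a) and (b) follow from \eqref{eq:LA} and \eqref{eq:LV}.

If (b) holds, then Lemma~\ref{lem:lower} and Fatou's lemma bound $\E\int_0^{T'}\Theta\dd t$ uniformly in $T'<T$. This is (c). Finally, (a) implies (b) on $(0,T')$ by Lemma~\ref{lem:upper}(i), since values of $h$ away from zero are covered by \eqref{eq:apriori}.\qed

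\section{Non-existence of strong solutions}\label{sec:counter}

\subsection{Proof of Theorem~\ref{thm:counter}(i)}
The $k$-th noise coefficient will oscillate with amplitude one on a small set, which we place where the flow driven by the earlier coefficients has little energy. Since $s<2$, we may enlarge $\varrho$ and assume $\varrho(h)\ge\sqrt h$.

\emph{Step 1: construction.} Fix $0\ne\phi\in C^\infty_{0,\Div}((0,1)^n)$. Then $g=\Delta\phi$ is solenoidal and non-zero, and $g=\Div\Psi$ with the symmetric field $\Psi=2\varepsilon\phi$. Fix also a cube $Q\Subset\OO$.

Choose a decreasing sequence $\ell_k\le1$ such that $Q$ splits into cubes of side $\ell_k$, and put
\[
r_k=k^6\ell_k^2,\qquad N_k=\lfloor2^{-k}\ell_k^{s-n}\rfloor,\qquad m_k=N_k\ell_k^n .
\]
Because $0<s<n$ and $\varrho(h)=o(h^{s/4})$, we can take $\ell_k$ so small that $r_k$ decreases and
\begin{equation}\label{eq:choice}
1\le N_k\le\abs Q\ell_k^{-n},\qquad r_k\le2^{-k}T,\qquad\varrho(r_k)^2\le4^{-k}r_k^{s/2}.
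\end{equation}
Then $m_k\eqsim2^{-k}\ell_k^s$ and $\sum_{j\ge k}m_j\lesssim m_k$.

Suppose that $g_1,\dots,g_{k-1}$ are defined, with $\norm{g_j}^2=m_j\norm g^2$. Let $u^{k-1}$ be the solution driven by them. By \eqref{eq:apriori}, $\E\int_0^{2T}\norm{V(\varepsilon u^{k-1})}^2\dd t\lesssim1$ uniformly in $k$. Among the cubes of side $\ell_k$, select the $N_k$ that contribute least to this integral. Their union $E_k$ has measure $m_k$, and
\[
\E\int_0^{2T}\!\!\int_{E_k}\abs{V(\varepsilon u^{k-1})}^2\dd x\dd t\lesssim m_k .
\]
On a selected cube $x_0+(0,\ell_k)^n$ put $g_k(x)=g((x-x_0)/\ell_k)$, and put $g_k=0$ outside $E_k$. Then $\norm{g_k}^2=m_k\norm g^2$, and $g_k=\Div\Psi_k$ with a symmetric $\Psi_k$ supported in $E_k$. Moreover,
\[
\abs{\Psi_k}\lesssim\ell_k,\qquad\abs{\nabla g_k}\lesssim\ell_k^{-1},\qquad\norm{\nabla g_k}_s^s\lesssim2^{-k}.
\]
In particular, $\sum_k(\norm{g_k}+\norm{g_k}_{W^{1,s}})<\infty$.

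Let $u$ be driven by all the $g_j$. It\^o's formula for $\norm{u-u^{k-1}}^2$ and \eqref{eq:hammer} give
\[
\E\int_0^{2T}\norm{\VV-V(\varepsilon u^{k-1})}^2\dd t\lesssim\sum_{j\ge k}\norm{g_j}^2\lesssim m_k .
\]
Since $\abs{\varepsilon u}\lesssim1+\abs\VV^2$, we get $\E\int_0^{2T}\!\int_{E_k}\abs{\varepsilon u}\lesssim m_k$. By the Borel--Cantelli lemma, almost surely for all large $k$,
\begin{equation}\label{eq:local}
\int_0^{2T}\!\!\int_{E_k}\abs{\varepsilon u}\dd x\dd t\le k^2m_k .
\end{equation}

\emph{Step 2: lower bound.} Consider $f_k(t)=(u(t),g_k)=-\int_\OO\varepsilon u(t):\Psi_k\dd x$. Its martingale part $\sum_j(g_j,g_k)\beta_j$ equals $c_k\tilde\beta_k$, where $\tilde\beta_k$ is a standard Brownian motion and $c_k\ge\norm{g_k}^2\gtrsim m_k$. Taking second differences in \eqref{eq:weak},
\begin{equation}\label{eq:second}
c_k\,\tau_{r_k}^2\tilde\beta_k(t)=\tau_{r_k}^2f_k(t)+\int_t^{t+r_k}\!\!\int_{E_k}\tau_{r_k}S(\varepsilon u):\varepsilon g_k\dd x\dd r .
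\end{equation}
By Lemma~\ref{lem:mart}(a) and $\sum_k\sqrt{r_k}<\infty$, almost surely
\[
r_k^{-1/2}\int_{J'}\abs{\tau_{r_k}^2\tilde\beta_k}\dd t\to c\,\abs{J'}\qquad\text{for all intervals }J'\subset I,
\]
with an absolute constant $c>0$. Given $J$, fix $J'\Subset J$. From now on constants may depend on $J'$, and $k$ is large. We take the $L^1(J')$-norm in \eqref{eq:second} and use \eqref{eq:local}:
\[
m_k\sqrt{r_k}\lesssim k^2\ell_km_k+r_k\ell_k^{-1}\int_J\!\int_{E_k}\abs{\tau_{r_k}S(\varepsilon u)}\dd x\dd t .
\]
Since $\sqrt{r_k}=k^3\ell_k$, the first term on the right can be absorbed. By \eqref{eq:SV} and H\"older's inequality,
\[
k^{-3}m_k\lesssim\int_J\!\int_{E_k}\abs{\tau_{r_k}\VV}^{2/p'}\dd x\dd t\lesssim m_k^{1/p}\Big(\int_J\norm{\tau_{r_k}\VV}^2\dd t\Big)^{1/p'}.
\]
With \eqref{eq:choice} we conclude that
\[
\int_J\norm{\tau_{r_k}\VV}^2\dd t\gtrsim k^{-3p'}m_k\eqsim2^{-k}k^{-3p'-3s}r_k^{s/2}\ge2^kk^{-3p'-3s}\varrho(r_k)^2 .
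\]
This is the claimed divergence. Since $\varrho(r_k)^2\ge r_k$, Lemma~\ref{lem:upper}(ii) shows that almost surely $Au$ is square integrable on no interval.\qed

\subsection{Proof of Theorem~\ref{thm:counter}(ii)}
The no-slip condition forces the shear rate to vanish on some sphere. We show that, for $p\le4/3$, it vanishes there too fast for $\Theta$ to be finite whenever $Au\in H$.

\emph{Step 1: symmetry.} Write $\rho=\abs x$. A field $v=f(\rho)\,\mathbb Jx$ is solenoidal, and it belongs to $X$ if and only if $f\in W^{1,p}_0(1,2)$. A computation gives
\begin{equation}\label{eq:radial}
\varepsilon v=\rho f'(\rho)\,\mathsf E,\qquad\mathsf E=\frac{x\otimes\mathbb Jx+\mathbb Jx\otimes x}{2\rho^2},\qquad\abs{\mathsf E}^2=\frac12 .
\end{equation}
Hence $g_1,g_2\in X$ and
\[
\Gamma^2=\tfrac12\pi^2\rho^2\big(\cos^2(\pi\rho)+4\cos^2(2\pi\rho)\big)\ge c>0\qquad\text{on }\OO,
\]
because the two cosines have no common zero.

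The equation and the data are invariant under $v\mapsto R^{-1}v(R\,\cdot)$ for every unitary $R$. By uniqueness, almost surely every $u(t)$ is invariant. The stabilizer of $x$ fixes only the vectors in the span of $x$ and $\mathbb Jx$, so an invariant field has the form $f(\rho)\mathbb Jx+\tilde f(\rho)x$. The second summand is a gradient and is orthogonal to the first. It therefore vanishes for fields in $H$, and we obtain $u(t)=f(t,\rho)\,\mathbb Jx$.

\emph{Step 2: if $Au(t)\in H$, then $\Theta(t)=\infty$.} We suppress $t$ and put $\sigma=\abs{\rho f'}^{p-2}\rho f'$. For $\zeta\in C^\infty_0(1,2)$, formula \eqref{eq:radial} gives
\[
\Big|\int_1^2\rho^n\sigma\,\zeta'\dd\rho\Big|\eqsim\abs{\langle Au,\zeta(\rho)\mathbb Jx\rangle}\lesssim\norm{Au}\,\norm\zeta_{L^2(1,2)} .
\]
Thus $\sigma\in W^{1,2}(1,2)\subset C^{0,1/2}([1,2])$, and $f'$ is continuous. Since $f(1)=f(2)=0$, Rolle's theorem provides $\rho_0\in(1,2)$ with $\sigma(\rho_0)=0$. Therefore $\abs{\sigma(\rho)}\le C\abs{\rho-\rho_0}^{1/2}$, and
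\[
\Theta\gtrsim\int_1^2\abs\sigma^{-\frac{2-p}{p-1}}\dd\rho\ge C'\int_1^2\abs{\rho-\rho_0}^{-\frac{2-p}{2(p-1)}}\dd\rho
\]
for some $C,C'>0$. The last integral diverges exactly when $2-p\ge2(p-1)$, that is, when $p\le4/3$.

\emph{Step 3: conclusion.} We apply Lemma~\ref{lem:upper}(ii) with $r_k=h_k$, and Lemma~\ref{lem:lower}. Almost surely, every open interval on which $Au$ is square integrable contains an open interval on which $\Theta$ is integrable. By Step~2 there is no such interval. In particular, statement (a) of Theorem~\ref{thm:char} fails. Hence (b) fails as well, and $V(\varepsilon u)\notin L^2_\omega B^{1/2}_{2,\infty}L^2_x$.\qed

\begin{remark}
For the same domain and noise and any $\kappa>0$, Theorem~\ref{thm:V} applies with $s=2$ and the solution is strong. The failure in Theorem~\ref{thm:counter}(ii) is thus caused only by the unbounded viscosity at zero shear rate.
\end{remark}

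\begin{thebibliography}{AGS08}
\small
\bibitem[AGS08]{AGS08} L.~Ambrosio, N.~Gigli and G.~Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, 2008.
\bibitem[BG19]{BG19} D.~Breit and F.~Gmeineder, Electro-rheological fluids under random influences: martingale and strong solutions, \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 7 (2019).
\bibitem[BH16]{BH16} D.~Breit and M.~Hofmanov\'a, On time regularity of stochastic evolution equations with monotone coefficients, \emph{C. R. Math. Acad. Sci. Paris} 354 (2016), 33--37.
\bibitem[Bre73]{Bre73} H.~Br\'ezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.
\bibitem[BuG70]{BuG70} D.~L.~Burkholder and R.~F.~Gundy, Extrapolation and interpolation of quasi-linear operators on martingales, \emph{Acta Math.} 124 (1970).
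\bibitem[DE08]{DE08} L.~Diening and F.~Ettwein, Fractional estimates for non-differentiable elliptic systems with general growth, \emph{Forum Math.} 20 (2008).
\bibitem[DK08]{DK08} L.~Diening and C.~Kreuzer, Linear convergence of an adaptive finite element method for the $p$-Laplacian equation, \emph{SIAM J. Numer. Anal.} 46 (2008).
\bibitem[Gal11]{Gal11} G.~P.~Galdi, \emph{An introduction to the mathematical theory of the Navier--Stokes equations}, 2nd ed., Springer, 2011.
\bibitem[Ges12]{Ges12} B.~Gess, Strong solutions for stochastic partial differential equations of gradient type, \emph{J. Funct. Anal.} 263 (2012).
\bibitem[GR15]{GR15} B.~Gess and M.~R\"ockner, Singular-degenerate multivalued stochastic fast diffusion equations, \emph{SIAM J. Math. Anal.} 47 (2015).
\bibitem[HV08]{HV08} T.~Hyt\"onen and M.~Veraar, On Besov regularity of Brownian motions in infinite dimensions, \emph{Probab. Math. Statist.} 28 (2008).
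\bibitem[LW23]{LW23} K.-N.~Le and J.~Wichmann, A class of space-time discretizations for the stochastic $p$-Stokes system, arXiv:2307.13253.
\bibitem[LR15]{LR15} W.~Liu and M.~R\"ockner, \emph{Stochastic partial differential equations: an introduction}, Springer, 2015.
\bibitem[OV20]{OV20} M.~Ondrej\'at and M.~Veraar, On temporal regularity of stochastic convolutions in $2$-smooth Banach spaces, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 56 (2020).
\bibitem[RV95]{RV95} F.~Russo and P.~Vallois, The generalized covariation process and It\^o formula, \emph{Stochastic Process. Appl.} 59 (1995).
\bibitem[Sim90]{Sim90} J.~Simon, Sobolev, Besov and Nikolskii fractional spaces: imbeddings and comparisons for vector valued spaces on an interval, \emph{Ann. Mat. Pura Appl.} 157 (1990).
\bibitem[Wic21]{Wic21} J.~Wichmann, On temporal regularity for strong solutions to stochastic $p$-Laplace systems, arXiv:2111.09601.
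\bibitem[Wic22]{Wic22} J.~Wichmann, Temporal regularity of symmetric stochastic $p$-Stokes systems, arXiv:2209.02796.
\end{thebibliography}

\end{document}
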